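# On the criterion for unobstructed deformations of generalized geometric structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Goto's criterion for geometric structures defined by closed forms in an orbit of the conformal pin group. If the orbit is elliptic and the structure is topological, then its deformations are unobstructed and the period map embeds a neighborhood in the moduli space into de Rham cohomology. Both assertions come from one $L^2$ inequality and one elliptic equation, used in degree 1 for the local Torelli theorem and in degree 2 for unobstructedness.

**Contents**

- §0. Introduction
- §1. Clifford algebras and orbits
- §2. Elliptic subcomplexes of the de Rham complex
- §3. Deformations of generalized geometric structures

## §0. Introduction

In [Go1], Goto treated Calabi-Yau, hyperKähler, $G_2$ and $\mathrm{Spin}(7)$ structures together, as closed forms lying pointwise in a fixed orbit of the general linear group. Following Hitchin's generalized geometry [Hi2], he extended the theory in [Go2] to orbits $\mathcal B(V)$ of the conformal pin group of $V\oplus V^*$ (see also [Go3]). A closed section $\Phi$ of the orbit bundle is called a $\mathcal B(V)$-structure. It determines a subcomplex $\#_{\mathcal B}=(\mathbf E^*,d)$ of a sum of de Rham complexes. The orbit is *elliptic* if this complex is elliptic in degrees 1 and 2, and $\Phi$ is *topological* if the maps $p^k:H^k(\#_{\mathcal B})\to H^*_{dR}(X)$ are injective for $k=1,2$. We prove the main theorem of [Go2], theorem 3-7 there, in the following form.

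**Theorem 3-2.** *Let $\mathcal B(V)$ be an elliptic orbit and $\Phi$ a topological $\mathcal B(V)$-structure on a compact oriented manifold $X$.*

1. *$\Phi$ is unobstructed.*
2. *There is a smooth family $\{\Phi_h\}$ of $\mathcal B(V)$-structures, with $\Phi_0=\Phi$, which maps an open neighborhood $D$ of $0$ in $H^1(\#_{\mathcal B})$ homeomorphically onto an open set of the moduli space. The map $h\mapsto[\Phi_h]$ is a smooth embedding of $D$ into $H^*_{dR}(X)$.*

*In particular the period map of an elliptic and topological orbit is locally injective.*

The proof in [Go2] has two separate parts. For unobstructedness it develops a calculus of Clifford-Lie operators, solves the equation order by order, and refers to the method of [Go1] for convergence. For the Torelli theorem it shows that injectivity of $p^1$ is an open condition, and then applies Moser's method along a path of cohomologous structures. For orbits of the general linear group, Papayanov [P] replaced the order-by-order calculation by an argument with $L_\infty$-algebras. His result is formal and relies on Goto for convergence.

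Our proof starts from the observation that the two parts have the same form. If $\Psi,\Psi'$ are sections of the orbit bundle near $\Phi$, then $\Psi-\Psi'$ makes a small angle with $\mathbf E^1$ at every point, and $d\Psi$ makes a small angle with $\mathbf E^2$ (lemma 1-2). On the other hand, a non-zero exact form orthogonal to $d\Gamma(\mathbf E^{k-1})$ cannot make a small angle with $\mathbf E^k$ (lemma 2-1). So to obtain $\Psi=\Psi'$ or $d\Psi=0$, we need only arrange this orthogonality, and the implicit function theorem does so (lemma 2-2). No power series, obstruction classes or paths of structures occur, and the only deformation complex used is that of $\Phi$.

The statement and definitions are Goto's, as are the fact that $d\Psi\in\mathrm{CL}^3\cdot\Psi$ and the idea of combining it with the exactness of $d\Psi$. We reprove what we use. Solving a projected equation and removing the remainder by an estimate goes back to Kuranishi [K]. So does gauge fixing by the exponential map, which Gualtieri [Gu] extended to include $b$-fields. For particular structures, moduli spaces were constructed with the implicit function theorem by Joyce [J], Hitchin [Hi1], [Hi2] and Nordström [N1], [N2]. The arguments of Hitchin and Nordström are the closest to §3-3. The contribution here is the reduction of the whole criterion, for an arbitrary orbit, to the two lemmas of §2.

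Section 1 contains the pointwise geometry of the orbit, section 2 the analysis, and section 3 the proof of the theorem.

## §1. Clifford algebras and orbits

### §1-1

Let $V$ be a real vector space of dimension $n$, and $\mathrm{CL}$ the Clifford algebra of $V\oplus V^*$ with the relation $(v+\theta)^2=\theta(v)$. It acts on $S=\oplus^l\wedge^*V^*$ by
$$(v+\theta)\cdot\phi=i_v\phi+\theta\wedge\phi .$$
Let $\mathrm{CL}^m$ be the span of products of $m,m-2,m-4,\dots$ elements of $V\oplus V^*$, with $\mathrm{CL}^0=\mathbb R$ and $\mathrm{CL}^{-1}=0$. Elements of $V\oplus V^*$ anticommute up to scalars, so
$$\theta a-(-1)^m a\theta\in \mathrm{CL}^{m-1}\qquad(\theta\in V^*,\ a\in \mathrm{CL}^m).\tag{1-1-1}$$

The conformal pin group $\mathrm{Cpin}$ consists of the invertible $g\in\mathrm{CL}$ with $\tilde g^{-1}(V\oplus V^*)g\subset V\oplus V^*$, where $g\mapsto\tilde g$ is the parity involution. It is standard that its Lie algebra is $\mathrm{CL}^2$ and that conjugation by its elements preserves each $\mathrm{CL}^m$ [L-M, Chapter I]. Thus it contains $e^b$ for $b\in\wedge^2V^*$. It also contains the pull-backs by orientation-preserving automorphisms of $V$, since their infinitesimal generators are sums of the operators $\theta\wedge i_v\in\mathrm{CL}^2$.

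Fix an orbit $\mathcal B(V)\subset S$ of $\mathrm{Cpin}$. It is semialgebraic by the Tarski-Seidenberg theorem. A non-empty semialgebraic set is an embedded submanifold near one of its points [B-C-R], so by homogeneity $\mathcal B(V)$ is an embedded submanifold. Its tangent space at $\phi$ is $\mathrm{CL}^2\cdot\phi$. Since $\mathrm{CL}^m\cdot g\phi=g\,\mathrm{CL}^m\cdot\phi$, the spaces $\mathrm{CL}^m\cdot\phi$ have constant dimension and form a smooth vector bundle over $\mathcal B(V)$.

### §1-2

Let $X$ be a compact oriented $n$-manifold without boundary, with an arbitrary Riemannian metric. Oriented frames give a fibre bundle
$$\mathcal B(X)\subset S(X)=\oplus^l\wedge^*T^*X$$
with fibre $\mathcal B(V)$. Write $\mathcal E_{\mathcal B}(X)$ for its set of smooth sections. We keep the notation $\mathrm{CL}^m$ for the corresponding bundles over $X$, and $\Gamma$ denotes smooth sections.

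**Lemma 1-1.** *For $\Psi\in\mathcal E_{\mathcal B}(X)$ and $a\in\Gamma(\mathrm{CL}^m)$ we have, at every point,*
$$d\Psi\in \mathrm{CL}^3\cdot\Psi,\qquad d(a\cdot\Psi)-(-1)^m a\cdot d\Psi\in \mathrm{CL}^{m+1}\cdot\Psi .$$

*Proof.* In an oriented chart, $\Psi$ is a map into the fixed manifold $\mathcal B(V)$. Hence at each point $\partial_i\Psi=b_i\cdot\Psi$ for some $b_i\in\mathrm{CL}^2$. With $\theta^i=dx^i$ we get $d\Psi=\sum_i\theta^ib_i\cdot\Psi$, and
$$d(a\cdot\Psi)-(-1)^ma\cdot d\Psi=\sum_i\Big(\theta^i\,\partial_ia+\big(\theta^ia-(-1)^ma\theta^i\big)b_i\Big)\cdot\Psi .$$
Now use (1-1-1). ∎

Fix $\Phi\in\mathcal E_{\mathcal B}(X)$ and put
$$\mathbf E^k=\mathrm{CL}^{k+1}\cdot\Phi\subset S(X).$$
Let $\pi_k:S(X)\to\mathbf E^k$ be the orthogonal projection. Choose smooth linear bundle maps $s_k:\mathbf E^k\to\mathrm{CL}^{k+1}$ with $s_k(u)\cdot\Phi=u$. Lemma 1-1 with $a=s_k(u)$ shows that
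$$d\,\Gamma(\mathbf E^k)\subset\Gamma(\mathbf E^{k+1})\quad\text{if } d\Phi=0.\tag{1-2-1}$$

**Lemma 1-2.** *Let $\varepsilon>0$. If $\Psi,\Psi'\in\mathcal E_{\mathcal B}(X)$ are sufficiently $C^0$-close to $\Phi$, then at every point*
$$|(1-\pi_1)(\Psi-\Psi')|\le\varepsilon|\Psi-\Psi'|,\qquad |(1-\pi_2)\,d\Psi|\le\varepsilon|d\Psi| .$$

*Proof.* The bundle $\mathcal B(X)$ is embedded, $X$ is compact, and $\mathbf E^1$ is the vertical tangent bundle along $\Phi$. So the points of $\mathcal B(X)$ near $\Phi$ form a graph $\{\Phi+u+w(u)\}$ over a disc bundle in $\mathbf E^1$, where $w(u)\perp\mathbf E^1$ and the fibre derivative of $w$ vanishes at $u=0$. On a smaller disc bundle this derivative has norm at most $\varepsilon$. Then $|w(u)-w(u')|\le\varepsilon|u-u'|$ in each fibre, which gives the first inequality.

By lemma 1-1, $d\Psi(x)$ lies in $\mathrm{CL}^3\cdot\Psi(x)$. This subspace tends to $\mathbf E^2_x$, uniformly in $x$, as $\Psi\to\Phi$ in $C^0$. This gives the second inequality. ∎

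## §2. Elliptic subcomplexes of the de Rham complex

From now on $d\Phi=0$. By (1-2-1), the restrictions $d_j=d|_{\Gamma(\mathbf E^j)}$ form a complex
$$\#_{\mathcal B}:\qquad 0\to\Gamma(\mathbf E^{-1})\to\Gamma(\mathbf E^{0})\to\Gamma(\mathbf E^{1})\to\Gamma(\mathbf E^{2})\to\cdots .$$
Let $H^*_{dR}(X)$ be the cohomology of $d$ on $\Gamma(S(X))$, and let $p^k:H^k(\#_{\mathcal B})\to H^*_{dR}(X)$ be induced by inclusion.

In this section we fix $k$ and assume that $\#_{\mathcal B}$ is *elliptic in degree $k$*. This means that
$$\mathbf E^{k-1}_x\xrightarrow{\ \xi\wedge\ }\mathbf E^k_x\xrightarrow{\ \xi\wedge\ }\mathbf E^{k+1}_x$$
is exact for every non-zero covector $\xi$. Then
$$\triangle=d_{k-1}d_{k-1}^*+d_k^*d_k$$
is a self-adjoint elliptic operator on $\mathbf E^k$. We write $\langle\ ,\ \rangle$ and $\|\ \|$ for the $L^2$ product and norm, and fix $0<\lambda<1$. We use two standard facts of linear elliptic theory ([B, Appendix], [M, Chapter 6]).

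* **Hodge theory.** The space $\mathbb H^k=\ker\triangle=\ker d_k\cap\ker d_{k-1}^*$ is finite dimensional, consists of smooth sections, and is isomorphic to $H^k(\#_{\mathcal B})$. Let $\Pi$ be the $L^2$ projection onto it. The Green operator $G$ is bounded from $L^2$ to the Sobolev space $L^2_2$, with $\triangle G=1-\Pi$ and $G\Pi=0$. The map $\triangle+\Pi:C^{3,\lambda}\to C^{1,\lambda}$ is an isomorphism.
* **Schauder regularity.** If a linear elliptic system of second order has coefficients and right-hand side in $C^{m,\lambda}$, then its $C^{2,\lambda}$ solutions are locally in $C^{m+2,\lambda}$.

When $p^k$ is injective, we choose a linear map
$$\rho_k:H^*_{dR}(X)\to\mathbb H^k\quad\text{with}\quad\rho_k[h]=h\ \text{ for all } h\in\mathbb H^k .$$

**Lemma 2-1.** *Suppose that $p^k$ is injective. There is a constant $C$ such that every closed $\eta\in\Gamma(S(X))$ orthogonal to $d\Gamma(\mathbf E^{k-1})$ satisfies*
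$$\|\eta-\rho_k[\eta]\|\le C\,\|(1-\pi_k)\eta\| .$$

*Proof.* Write $\eta=e+r$ with $e=\pi_k\eta$. Both $\eta$ and $r$ are orthogonal to $d\Gamma(\mathbf E^{k-1})$, so $d_{k-1}^*e=0$. Also $de=-dr$. If $\delta$ is the formal adjoint of $d$ on all forms, then
$$\|e-\Pi e\|^2=\langle e,\triangle Ge\rangle=\langle de,dGe\rangle=-\langle r,\delta dG(e-\Pi e)\rangle\le C_1\|r\|\,\|e-\Pi e\| .$$
Hence the closed form $\zeta=\eta-\Pi e$ satisfies $\|\zeta\|\le(1+C_1)\|r\|$. Since $\rho_k[\Pi e]=\Pi e$, we have
$$\eta-\rho_k[\eta]=\zeta-\rho_k[\zeta].$$
Finally $\|\rho_k[\zeta]\|\le C_2\|\zeta\|$, because $[\zeta]$ is represented by the $L^2$ projection of $\zeta$ onto the finite dimensional space of ordinary harmonic forms. ∎

By a *first order operator* we mean a map $N:\Gamma(\mathbf E^{k-1})\to\Gamma(S(X))$ of the form $N(u)=F\circ j^1u$. Here $j^1u$ is the 1-jet of $u$, and $F:J^1\mathbf E^{k-1}\to S(X)$ is a smooth fibre-preserving map, not necessarily linear. We measure the distance between such operators by the $C^4$ distance between the maps $F$ on the closed unit disc bundle.

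**Lemma 2-2.** *Let $N_0$ be a first order operator with $N_0(0)=0$ whose linearization at $0$ is $d_{k-1}$.*

1. *For each first order operator $N$ near $N_0$ there is a smooth section $u_N$ of $\mathbf E^{k-1}$ such that*
$$N(u_N)\perp d\Gamma(\mathbf E^{k-1}).$$
*Moreover $u_{N_0}=0$, and $u_N\to0$ in $C^2$ as $N\to N_0$.*
2. *Let $N_\alpha$ be a smooth family through $N_0$, with $\alpha$ in a finite dimensional vector space. Then $u_{N_\alpha}(x)$ is smooth in $(\alpha,x)$ for small $\alpha$. If $\alpha\mapsto N_\alpha(0)$ has zero derivative at $\alpha=0$, then so does $\alpha\mapsto u_{N_\alpha}$.*

*Proof.* Consider the following equation for a section $y$ of $\mathbf E^k$:
$$\pi_kN(d_{k-1}^*y)+d_k^*d_ky+\Pi y=0.\tag{2-1}$$
Near $(N_0,0)$, the left side is a $C^1$ map of $(F,y)\in C^4\times C^{3,\lambda}$ into $C^{1,\lambda}$. Indeed, composition with $F$ is linear in $F$, and $\|F\circ z\|_{C^{1,\lambda}}\le C\|F\|_{C^2}$ for $z$ small in $C^{1,\lambda}$. The same bound applied to the first two fibre derivatives of $F$ controls the terms of Taylor's formula.

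At $(N_0,0)$ the left side vanishes, and its derivative in $y$ is the isomorphism $\triangle+\Pi$. The implicit function theorem gives a unique small solution $y_N\in C^{3,\lambda}$, continuous in $N$, with $y_{N_0}=0$.

For $N$ near $N_0$, the linearization of (2-1) at $y_N$ is still invertible. It is also elliptic, since its principal symbol is close to that of $\triangle$. Suppose $y_N\in C^{m+2,\lambda}$ with $m\ge1$, and differentiate (2-1) once in a chart. As $\Pi y_N$ is smooth, each $\partial_iy_N$ solves a linear elliptic system with coefficients and right-hand side in $C^{m,\lambda}$. So $y_N\in C^{m+3,\lambda}$, and by induction $y_N$ is smooth.

Put $u_N=d_{k-1}^*y_N$. The last two terms of (2-1) are orthogonal to $d\Gamma(\mathbf E^{k-1})$. Hence so is $\pi_kN(u_N)$, and therefore so is $N(u_N)$. This proves (1).

For (2), Schauder regularity shows that the linearization at $y_{N_\alpha}$ is invertible from $C^{m+2,\lambda}$ to $C^{m,\lambda}$ for every $m\geq1$. In these spaces the left side of (2-1) is smooth in $(\alpha,y)$. The implicit function theorem at each small $\alpha$, with uniqueness in $C^{3,\lambda}$, shows that $\alpha\mapsto y_{N_\alpha}$ is smooth into every $C^{m+2,\lambda}$. Differentiating (2-1) at $\alpha=0$ gives
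$$(\triangle+\Pi)\,\partial_\alpha y_{N_\alpha}=-\pi_k\,\partial_\alpha N_\alpha(0),$$
which proves the last assertion. ∎

## §3. Deformations of generalized geometric structures

### §3-1

Let $\widetilde{\mathfrak M}_{\mathcal B}(X)$ be the set of closed elements of $\mathcal E_{\mathcal B}(X)$, with the $C^\infty$ topology. Its elements are the *$\mathcal B(V)$-structures*. The transformations
$$\Psi\mapsto e^{d\theta}\wedge f^*\Psi\qquad(\theta\in\Gamma(T^*X),\ f\in\mathrm{Diff}_0(X))$$
form a group $\widetilde{\mathrm{Diff}}_0(X)$. By §1-1 it acts on $\widetilde{\mathfrak M}_{\mathcal B}(X)$, and it preserves de Rham classes. The *moduli space*, with the quotient topology, and the *period map* are
$$\mathfrak M_{\mathcal B}(X)=\widetilde{\mathfrak M}_{\mathcal B}(X)/\widetilde{\mathrm{Diff}}_0(X),\qquad P_{\mathcal B}:\mathfrak M_{\mathcal B}(X)\to H^*_{dR}(X),\quad\Psi\mapsto[\Psi].$$
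The period map is continuous. The quotient map is open, since the group acts by homeomorphisms.

**Definition 3-1** ([Go2]). The orbit $\mathcal B(V)$ is *elliptic* if $\#_{\mathcal B}$ is elliptic in degrees 1 and 2. A structure $\Phi$ is *topological* if $p^1$ and $p^2$ are injective. The orbit is *topological* if all its structures on compact oriented $n$-manifolds are. A structure $\Phi$ is *unobstructed* if every closed $\alpha\in\Gamma(\mathbf E^1)$ is the velocity at $t=0$ of a smooth family $\Phi_t$ of $\mathcal B(V)$-structures with $\Phi_0=\Phi$.

Theorem 3-2, stated in §0, will follow from the next two results. They contain theorems 3-8 and 3-9 of [Go2], and each needs hypotheses in one degree only.

**Theorem 3-3.** *Suppose that $\#_{\mathcal B}$ is elliptic in degree 1 and $p^1$ is injective. Then $\rho_1\circ P_{\mathcal B}$, and hence $P_{\mathcal B}$, is injective on an open neighborhood $U$ of the class of $\Phi$ in $\mathfrak M_{\mathcal B}(X)$.*

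**Theorem 3-4.** *Suppose that $\#_{\mathcal B}$ is elliptic in degree 2 and $p^2$ is injective. Let $Z$ be a finite dimensional space of closed sections of $\mathbf E^1$. Then there is a smooth family of $\mathcal B(V)$-structures $\Phi_\alpha$, defined for small $\alpha\in Z$, such that $\Phi_0=\Phi$ and $\frac{d}{dt}\Phi_{t\alpha}|_{t=0}=\alpha$ for all $\alpha\in Z$.*

### §3-2. The period map

*Proof of theorem 3-3.* For $u\in\Gamma(\mathbf E^0)$ write $s_0(u)=v+\theta$, with $v$ a vector field and $\theta$ a 1-form. Put $f_v(x)=\exp_xv(x)$, using the Riemannian exponential map. For a $\mathcal B(V)$-structure $\Psi$ define
$$N_\Psi(u)=e^{d\theta}\wedge f_v^*\Psi-\Phi .$$
Its value at $x$ is a smooth function of $j^1u(x)$, so it is a first order operator. Moreover $N_\Psi\to N_\Phi$ as $\Psi\to\Phi$ in $C^4$. We have $N_\Phi(0)=0$, and since $d\Phi=0$ the linearization of $N_\Phi$ at $0$ is
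$$u\mapsto d\theta\wedge\Phi+\mathcal L_v\Phi=d(\theta\wedge\Phi+i_v\Phi)=du .$$

Apply lemma 2-2 with $k=1$, and for $\Psi$ near $\Phi$ put $\hat\Psi=\Phi+N_\Psi(u_{N_\Psi})$. The corresponding vector field $v$ is $C^1$-small, so the maps $f_{tv}$, $0\le t\le1$, are diffeomorphisms. Hence $\hat\Psi$ lies in the $\widetilde{\mathrm{Diff}}_0(X)$-orbit of $\Psi$. By construction
$$\hat\Psi-\Phi\perp d\Gamma(\mathbf E^0),$$
and $\hat\Psi\to\Phi$ in $C^0$ as $\Psi\to\Phi$.

Let $C$ be the constant of lemma 2-1. Choose an open neighborhood $\tilde U$ of $\Phi$ so small that lemma 1-2, with $\varepsilon=1/(2C)$, applies to all $\hat\Psi$ with $\Psi\in\tilde U$. Suppose that $\Psi,\Psi'\in\tilde U$ and $\rho_1[\Psi]=\rho_1[\Psi']$. Then $\eta=\hat\Psi-\hat\Psi'$ is closed and orthogonal to $d\Gamma(\mathbf E^0)$, and $\rho_1[\eta]=0$. Lemmas 2-1 and 1-2 give
$$\|\eta\|\le C\|(1-\pi_1)\eta\|\le\tfrac12\|\eta\| .$$
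So $\hat\Psi=\hat\Psi'$, and $\Psi,\Psi'$ define the same point of the moduli space. Take $U$ to be the image of $\tilde U$. ∎

### §3-3. Construction of deformations

*Proof of theorem 3-4.* For $\alpha\in Z$ and $u\in\Gamma(\mathbf E^1)$ define
$$N_\alpha(u)=d\big(e^{s_1(\alpha+u)}\cdot\Phi\big).$$
This is a smooth family of first order operators. We have $N_0(0)=d\Phi=0$, and the linearization of $N_0$ at $0$ is $u\mapsto d(s_1(u)\cdot\Phi)=du$. The derivative of $\alpha\mapsto N_\alpha(0)$ at $0$ is $\alpha\mapsto d\alpha=0$.

Apply lemma 2-2 with $k=2$, and put
$$\Phi_\alpha=e^{s_1(\alpha+u_{N_\alpha})}\cdot\Phi\in\mathcal E_{\mathcal B}(X).$$
By lemma 2-2 (2) this family is smooth, with $\Phi_0=\Phi$ and $\frac d{dt}\Phi_{t\alpha}|_{t=0}=\alpha$. The form $\eta=d\Phi_\alpha$ is exact and orthogonal to $d\Gamma(\mathbf E^1)$. For small $\alpha$, lemmas 2-1 and 1-2 give
$$\|\eta\|\le C\|(1-\pi_2)\eta\|\le\tfrac12\|\eta\| .$$
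So $d\Phi_\alpha=0$. ∎

*Proof of theorem 3-2.* Part (1) is theorem 3-4 with $Z=\mathbb R\alpha$.

For (2), take $Z=\mathbb H^1\cong H^1(\#_{\mathcal B})$. Let $c(h)$ be the class of $\Phi_h$ in $\mathfrak M_{\mathcal B}(X)$, and put $\kappa=\rho_1\circ P_{\mathcal B}$. Both $c$ and $\kappa$ are continuous. The smooth map $\kappa\circ c:h\mapsto\rho_1[\Phi_h]$ has the identity as its derivative at $0$. Hence there is an open neighborhood $D$ of $0$, with $c(D)\subset U$, which $\kappa\circ c$ maps diffeomorphically onto an open set $D'\subset\mathbb H^1$.

The map $h\mapsto[\Phi_h]$ is then a smooth embedding of $D$, since its composition with the linear map $\rho_1$ is a diffeomorphism onto $D'$. By theorem 3-3, $\kappa$ is injective on $U$, so
$$c(D)=U\cap\kappa^{-1}(D').$$
This set is open, and on it $(\kappa\circ c)^{-1}\circ\kappa$ is a continuous inverse of $c$. This proves (2).

If the orbit is elliptic and topological, theorem 3-3 applies at every point of $\mathfrak M_{\mathcal B}(X)$, so $P_{\mathcal B}$ is locally injective. ∎
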